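\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}

\title{A degree argument for degenerate elliptic equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider planar Lipschitz solutions of $\dv(G(Du))=0$, where $G$ is only
continuous and strictly monotone. Lamy and Tione proved that such a solution is
differentiable, with continuous gradient, outside an $\mathcal H^1$-negligible
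set, and that this set is locally finite or empty when $G$ degenerates along
suitable curves. We give a short proof of both theorems, in which the winding
number is used to count the intersections of a solution with the affine
solutions. The same count shows that every blowup is one-homogeneous, and that
the singular set is at most countable.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns Lipschitz functions $u$ which solve, distributionally,
\begin{equation}\label{e:G}
\dv(G(Du))=0\quad\text{in }B_1\subset\R^2 .
\end{equation}
All we ask of $G\colon\R^2\to\R^2$ is that it be continuous and that
\begin{equation}\label{e:mon}
(G(p)-G(q))\cdot(p-q)>0\quad\text{whenever }p\neq q .
\end{equation}
Let $\mathcal S_u\subset B_1$ be the set of points where $u$ has no
differential. The question is:
\begin{equation}\tag{Q}\label{Q}
\text{how large can $\mathcal S_u$ be, and is $Du$ continuous on its complement?}
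\end{equation}
X.~Lamy and R.~Tione \cite{LT} gave an answer that covers every such field.
Our aim is to reach their two main theorems by a much shorter route.

\subsection{Earlier work in the plane}

Regularity for uniformly elliptic fields goes back to Morrey \cite{Morrey}.
Beyond that case, results are usually expressed through the degeneracy set
$\mathcal D\doteq\mathcal D_-\cap\mathcal D_+$, where
\begin{equation}\label{e:D}
\begin{aligned}
\mathcal D_-&\doteq\bigcap_{\lambda>0}\overline{\Big\{p:\ \liminf_{q\to p}
\frac{(G(q)-G(p))\cdot(q-p)}{|q-p|^2}\le\lambda\Big\}},\\
\mathcal D_+&\doteq\bigcap_{\lambda>0}\overline{\Big\{p:\ \liminf_{q\to p}
\frac{(G(q)-G(p))\cdot(q-p)}{|G(q)-G(p)|^2}\le\lambda\Big\}}.
\end{aligned}
\end{equation}
For gradient fields, De Silva and Savin \cite{DSS} obtained $C^1$ regularity
when $\mathcal D$ is empty or $\mathcal D_-$ is finite. Lacombe and Lamy
\cite{LL} treated all fields with finite $\mathcal D$. They also exhibited a
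solution with a point singularity, so $\mathcal S_u$ need not be empty. Lacombe
\cite{Lac} then showed that the gradient of a nonlinear blowup takes its values
in $\mathcal D$. Finally, it is proved in \cite{LT} that
$\mathcal H^1(\mathcal S_u)=0$ and that $Du$ is continuous off $\mathcal S_u$
for every $G$, with finer conclusions when $\mathcal D$ consists of curves.

\subsection{Main results}

The first statement is \cite[Theorem~1.1]{LT}, with a stronger conclusion on
the size of $\mathcal S_u$.

\begin{thm}\label{t:1}
Assume that $G$ is continuous and satisfies \eqref{e:mon}, and that
$u\in\Lip(B_1)$ solves \eqref{e:G}. Then $\mathcal S_u$ is at most countable,
so that $\mathcal H^1(\mathcal S_u)=0$, and the restriction of $Du$ to
$B_1\setminus\mathcal S_u$ is continuous.
\end{thm}

Countability, and the homogeneity of blowups from which we derive it, are
raised as conjectural at the end of \cite[\S7]{LT}.

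In the second statement, a \emph{curve} is a subset of $\R^2\times\R^2$
homeomorphic to a compact interval or to a circle. This includes the $C^1$
curves of \cite[\S8]{LT}.

\begin{thm}\label{t:2}
Let $G$ and $u$ be as in Theorem~\ref{t:1}.
\begin{enumerate}[(a)]
\item If finitely many disjoint curves cover the graph of $G|_{\mathcal D}$,
then $\mathcal S_u$ is locally finite.
\item If countably many disjoint boundaries of convex sets cover $\mathcal D$,
then $\mathcal S_u=\emptyset$.
\item Suppose that the graph of $G$ over each connected component of
$\mathcal D$ lies in a curve. Call a component exceptional if it is neither
simply connected nor the boundary of a convex set. Then $\mathcal S_u$ is
locally finite if there are finitely many exceptional components, and empty if
there are none.
\end{enumerate}
\end{thm}

Parts (a) and (b) contain \cite[Theorem~1.2]{LT}, and part (c) contains its
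refinement \cite[Theorem~9.1]{LT}. We do not need the curves to be $C^1$, nor
the convex sets to be strictly convex.

\subsection{Strategy of Theorem~\ref{t:1}}

Together with its conjugate function, $u$ forms a planar map $w=(u,v)$ whose
differential lies in a family of matrices $(A_p)_{p\in\R^2}$. For $x\neq y$
there is exactly one $p=P_w(x,y)$ such that $w(x)-w(y)=A_p(x-y)$. When $G$ is
the identity, $w$ is holomorphic and $P_w$ is the complex conjugate of its usual
divided difference. For general $G$, the maps $w-A_p$ still have nonnegative
Jacobian, so their zeros cannot cancel in a winding number. We use this twice.
\begin{enumerate}
\item Winding number one leaves no room for two simple zeros. This gives a
maximum principle: $Du(y)$ lies in the convex hull of the values of
$P_w(\cdot,y)$ on any circle around $y$.
\item A finite winding number leaves no room for a zero at each of infinitely
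many scales. This forces blowups to be one-homogeneous and $C^1$ away from the
origin.
\end{enumerate}
By these two facts, the points where $Du$ oscillates by at least $\eps$ cannot
accumulate.

The idea of localizing gradients through the degree of $w-A$, with $A$ moving
in an elliptic set, is due to Faraco and Sz\'ekelyhidi \cite{FS}; see also
\cite{KS}. It drives the proof in \cite[\S4]{LT}, where difference quotients
are also compared with the vectors $Ae$. There the degree is converted into
injectivity. This requires quasiregular maps, and therefore an approximation by
uniformly elliptic Beltrami systems, while the size of $\mathcal S_u$ comes from
a separate integral estimate and a covering argument. Counting only simple
zeros lets us work with $w$ itself and omit all of these steps. A maximum
principle for another nonlinear divided difference, formed from the gradient of
a $C^2$ solution of an orthotropic equation, appears in \cite[\S3]{Ortho}.

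\subsection{Strategy of Theorem~\ref{t:2}}

At a singular point, the gradient of a blowup traces a closed path. We check
directly that this path lies in $\mathcal D$, that it separates the plane, and
that it does not lie on the boundary of a convex set. The first property
recovers the description of blowups in \cite{Lac}. Since homogeneity is known
beforehand, we can do without the viscosity solutions, kinetic formulations and
Monge--Amp\`ere measure of \cite[\S\S7--9]{LT}. We neither use nor reprove the
results of independent interest obtained there with those tools.

\subsection*{Structure of the paper}
Divided differences are introduced in \S\ref{s:prel}. The two counting
arguments occupy \S\ref{s:max} and \S\ref{s:blow}, and Theorem~\ref{t:1} is
deduced in \S\ref{s:proof}. Theorem~\ref{t:2} is proved in \S\ref{s:deg}.

\section{Notation and preliminaries}\label{s:prel}

We write $\xi^\perp\doteq(-\xi_2,\xi_1)$ and
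$e_\theta\doteq(\cos\theta,\sin\theta)$. Discs are open, $\Omega$ is a disc or
the whole plane, and $\conv E$ is the convex hull of $E$. Matrices are
identified with linear maps.

\subsection{The differential inclusion}

Fix $L>\Lip(u)$ and add to $G$ the gradient of the convex function
$\frac12(|p|-L)_+^2$. The new field, still called $G$, is continuous, satisfies
\eqref{e:mon}, and agrees with the old one in $B_L$. Thus neither \eqref{e:G}
nor $\mathcal D\cap B_L$ has changed, and now
\begin{equation}\label{e:onto}
t\mapsto G(p+te)\cdot e\ \text{ is an increasing bijection of $\R$, for all }
p\in\R^2,\ e\in\mathbb S^1 .
\end{equation}
Let $A_p$ be the matrix with rows $p$ and $G(p)^\perp$, and let
$K\doteq\{A_p:p\in\R^2\}$. Then
\begin{equation}\label{e:det}
\det(A_p-A_q)=(G(p)-G(q))\cdot(p-q)>0\quad\text{for }p\ne q .
\end{equation}
By a \emph{solution} we mean from now on a Lipschitz map
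$w=(u,v)\colon\Omega\to\R^2$ with $Dw\in K$ a.e. Equation \eqref{e:G} says that
the bounded field $G(Du)^\perp$ is curl-free, so the function of
Theorem~\ref{t:1} is the first component of a solution. This reformulation is
standard; compare \cite{Sverak} and \cite[\S3]{LT}.

A point $x$ is \emph{good} for $w$ if $w$ is differentiable at $x$ and
$Dw(x)\in K$, in which case $Dw(x)=A_{Du(x)}$. Almost every point is good. For
$y\in\Omega$ we set
\[
[Du](y)\doteq\big\{\lim\nolimits_j Du(x_j):\ x_j\text{ good},\ x_j\to y\big\}.
\]
These sets are nonempty, compact and uniformly bounded, and the set-valued map
$y\mapsto[Du](y)$ has closed graph.

The next lemma is the classical monotonicity argument of Minty \cite{Minty}.

\begin{lem}\label{l:closed}
A locally uniform limit $W=(U,V)$ of equi-Lipschitz solutions is a solution.
\end{lem}

\begin{proof}
The identity
$\det Df=\partial_1(f_1\partial_2f_2)-\partial_2(f_1\partial_1f_2)$ shows that
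Jacobians pass to the limit as distributions. Hence, by \eqref{e:det}, at a.e.\
$x$ we have $\det(DW(x)-A_p)\ge0$ for all $p$ in a countable dense set, and so
for all $p$. With $DV(x)=\eta^\perp$ this reads
$(\eta-G(p))\cdot(DU(x)-p)\ge0$. Take $p=DU(x)-t\xi$, divide by $t$ and let
$t\downarrow0$. Since $\xi$ is arbitrary, $\eta=G(DU(x))$.
\end{proof}

\subsection{Topological degree}

Let $B$ be a disc and let $f\colon\overline B\to\R^2$ be continuous, with no
zero on $\partial B$. We denote by $\deg(f,B)$ the winding number of
$f|_{\partial B}$ about the origin. A zero $x$ of $f$ is \emph{simple} if $f$ is
differentiable at $x$ and $\det Df(x)>0$. We use three standard facts, for which
we refer to \cite{FG}.
\begin{enumerate}[(D1)]
\item The degree is unchanged by homotopies of $f|_{\partial B}$ that avoid the
origin, and in particular by small uniform perturbations.
\item If $x$ is a simple zero, then $\deg(f,B_\rho(x))=1$ for all small $\rho$.
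\item Let $f$ be Lipschitz with $\det Df\ge0$ a.e. If
$\Delta_1,\dots,\Delta_k\subset B$ are disjoint discs and $f$ has no zero on
their boundaries, then $\deg(f,B)\ge\sum_i\deg(f,\Delta_i)$.
\end{enumerate}
The last one follows from the formula
$\deg(f,\Delta)=\int_\Delta\psi(f)\det Df\,dx$, applied to $B$ and to each
$\Delta_i$ with the same continuous $\psi\ge0$ of integral one, supported close
enough to the origin.

\subsection{Divided differences}

For $e\in\mathbb S^1$ and $p=se+te^\perp$ we have
\[
A_pe=\big(s,\,-G(se+te^\perp)\cdot e^\perp\big).
\]
By \eqref{e:onto}, the equation $A_pe=\zeta$ therefore has exactly one solution
$p$ for each $\zeta\in\R^2$. This solution depends continuously on $(e,\zeta)$,
because $t$ is the zero of a strictly monotone function which is jointly
continuous in $t$ and in the parameters. Given a solution $w$ and $x\neq y$, we
may thus define $P_w(x,y)\in\R^2$ by
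\begin{equation}\label{e:P}
w(x)-w(y)=A_{P_w(x,y)}(x-y).
\end{equation}
It is a fixed continuous function of $\frac{x-y}{|x-y|}$ and
$\frac{w(x)-w(y)}{|x-y|}$, which gives the following.
\begin{enumerate}[(P1)]
\item $P_w$ is symmetric, bounded and continuous off the diagonal. If
$w_j\to w$ locally uniformly, then $P_{w_j}\to P_w$ locally uniformly off the
diagonal.
\item If $y$ is good, then $P_w(x,y)\to Du(y)$ as $x\to y$.
\end{enumerate}
We will count the zeros of the maps
\[
f_{p,y}(x)\doteq w(x)-w(y)-A_p(x-y).
\]
These zeros are $y$ and the points $x$ where $P_w(x,y)=p$. By \eqref{e:det} we
have $\det Df_{p,y}\geq0$ a.e., so (D3) applies, and
\begin{equation}\label{e:simple}
\text{a good point $x$ with $f_{p,y}(x)=0$ and $Du(x)\neq p$ is a simple zero
of $f_{p,y}$.}
\end{equation}

\begin{lem}\label{l:one}
Let $B\Subset\Omega$ be a disc and $y\in B$. If
$p\notin\conv P_w(\partial B,y)$, then $\deg(f_{p,y},B)=1$.
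\end{lem}

\begin{proof}
Pick $c\in P_w(\partial B,y)$. For $x\in\partial B$ and $t\in[0,1]$, the point
$(1-t)P_w(x,y)+tc$ differs from $p$. By \eqref{e:det}, the homotopy
\[
\big(A_{(1-t)P_w(x,y)+tc}-A_p\big)(x-y)
\]
never vanishes. It joins $f_{p,y}$ to $x\mapsto(A_c-A_p)(x-y)$, which has
degree one since $\det(A_c-A_p)>0$.
\end{proof}

\section{A maximum principle for divided differences}\label{s:max}

The first counting argument bounds the gradient in terms of the values of $w$
alone.

\begin{thm}\label{t:max}
Let $w=(u,v)$ be a solution in $\Omega$, let $B\Subset\Omega$ be a disc, and
let $y\in B$. Then
\[
[Du](y)\subset\conv P_w(\partial B,y).
\]
\end{thm}

\begin{proof}
By the continuity of $P_w$, it is enough to show that, for good $y$, the vector
$Du(y)$ belongs to the compact set $C\doteq\conv P_w(\partial B,y)$. Suppose
that it does not, and put $C'\doteq C\cup\{Du(y)\}$. We first observe that
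\begin{equation}\label{e:alt}
x\in B\setminus\{y\}\text{ good},\quad P_w(x,y)\notin C'
\qquad\Longrightarrow\qquad Du(x)=P_w(x,y).
\end{equation}
Indeed, let $p=P_w(x,y)$. If $Du(x)\neq p$, then $x$ and $y$ are both simple
zeros of $f_{p,y}$ by \eqref{e:simple}. So $\deg(f_{p,y},B)\ge2$ by (D2) and
(D3), which contradicts Lemma~\ref{l:one}.

By Fubini's theorem there is $e\in\mathbb S^1$ such that $y+te$ is good for
a.e.\ $t\in(0,T)$, where $T>0$ is defined by $y+Te\in\partial B$. Let
$\pi(t)\doteq P_w(y+te,y)$ and $\pi(0)\doteq Du(y)$. By (P1) and (P2), $\pi$ is
a continuous path on $[0,T]$ from $Du(y)$ to $C$. Hence the open set
$\{t:\pi(t)\notin C'\}\subset(0,T)$ is nonempty. Let $I$ be one of its
components. The function
\[
\phi(t)\doteq\frac{w(y+te)-w(y)}{t}=A_{\pi(t)}e
\]
is locally Lipschitz on $I$, and \eqref{e:alt} gives
\[
t\phi'(t)=A_{Du(y+te)}e-A_{\pi(t)}e=0\quad\text{for a.e. }t\in I.
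\]
So $\phi$ is constant on $I$, and so is $\pi$, because $p\mapsto A_pe$ is
injective. This is impossible: $\pi$ is continuous, avoids $C'$ on $I$, and
maps the endpoints of $I$ into $C'$.
\end{proof}

We deduce the only form of the stability result \cite[Theorem~4.1]{LT} that we
need.

\begin{cor}\label{c:stab}
Let $w_j=(u_j,v_j)$ and $W=(U,V)$ be solutions in $\Omega$, with $w_j\to W$
locally uniformly. If $z$ is good for $W$, $z_j\to z$ and
$q_j\in[Du_j](z_j)$, then $q_j\to DU(z)$.
\end{cor}

\begin{proof}
Given $\eps>0$, (P2) provides a disc $B\Subset\Omega$ centered at $z$ with
$P_W(\partial B,z)\subset B_\eps(DU(z))$. By (P1), also
$P_{w_j}(\partial B,z_j)\subset B_\eps(DU(z))$ for large $j$. Then
$q_j\in B_\eps(DU(z))$ by Theorem~\ref{t:max}.
\end{proof}

\section{The homogeneity of blowups}\label{s:blow}

For a solution $w$ in $\Omega$ and $y\in\Omega$, the rescaled maps
\[
w_{y,r}(x)\doteq\frac{w(y+rx)-w(y)}{r}
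\]
are equi-Lipschitz solutions. Every sequence $r_j\to0$ has a subsequence along
which they converge locally uniformly in $\R^2$. The limit is called a
\emph{blowup} of $w$ at $y$, and it is a solution by Lemma~\ref{l:closed}.

\begin{thm}\label{t:hom}
Every blowup $W=(U,V)$ is positively one-homogeneous and of class $C^1$ in
$\R^2\setminus\{0\}$. Every $x\ne0$ is good for $W$, and $DU(x)=P_W(x,0)$.
\end{thm}

To count zeros we need many values of $p$ for which the degree is defined.

\begin{lem}\label{l:null}
If $w$ is a solution and $B=B_r(y)\Subset\Omega$, then $P_w(\partial B,y)$ has
Lebesgue measure zero.
\end{lem}

\begin{proof}
Let $p(\theta)\doteq P_w(y+re_\theta,y)$. The first component of \eqref{e:P}
reads
\[
p(\theta)\cdot e_\theta=\frac{u(y+re_\theta)-u(y)}{r},
\]
and the right-hand side is Lipschitz in $\theta$. As $p$ is bounded, there is
$M$ such that $|(p(\tau)-p(\theta))\cdot e_\theta|\le M|\tau-\theta|$. Let
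$\omega$ be the modulus of continuity of $p$. Then $p$ maps each interval of
length $h=2\pi/n$ into a rectangle with sides $2Mh$ and $2\omega(h)$. The image
of $p$ thus has measure at most $8\pi M\omega(h)$, which tends to zero as
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hom}]
We may assume that $y=0$, $w(0)=0$ and $W=\lim_jw_{0,r_j}$. Fix a disc
$B\Subset\Omega$ centered at $0$. Let $x\ne0$ be good for $W$ and let
$p_0\doteq P_W(x,0)$. We claim that $DU(x)=p_0$.

If not, $x$ is a simple zero of $W-A_{p_0}$ by \eqref{e:simple}. So there is a
disc $\Delta$ with $0\notin\overline\Delta$ and $\deg(W-A_{p_0},\Delta)=1$. By
Lemma~\ref{l:null} and (D1), we can choose $p\notin P_w(\partial B,0)$ so close
to $p_0$ that $\deg(W-A_p,\Delta)=1$. Using (D1) again,
\[
\deg(w-A_p,\,r_j\Delta)=\deg(w_{0,r_j}-A_p,\,\Delta)=1
\quad\text{for all large }j.
\]
Since $0\notin\overline\Delta$ and $r_j\to0$, infinitely many of the discs
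$r_j\Delta$ are pairwise disjoint and contained in $B$. But $w-A_p$ has no zero
on $\partial B$, so (D3) bounds the number of such discs by the integer
$\deg(w-A_p,B)$. This contradiction proves the claim.

Therefore $DW=A_{P_W(\cdot,0)}$ a.e. The right-hand side is continuous in
$\R^2\setminus\{0\}$, so $W$ is $C^1$ there and the identity holds at every
$x\neq0$. By \eqref{e:P} it gives $DW(x)x=W(x)$, which is Euler's relation for
one-homogeneous maps.
\end{proof}

\section{Proof of Theorem~\ref{t:1}}\label{s:proof}

Let $w=(u,v)$ be the solution in $B_1$ associated with $u$, and set
$\osc(y)\doteq\diam[Du](y)$. If $u_{y,r}$ denotes the first component of
$w_{y,r}$, then $[Du_{y,r}](z)=[Du](y+rz)$.

\medskip\noindent
\fbox{Step 1: \emph{continuity of the gradient}.}
We show that the following are equivalent:
\begin{enumerate}[(i)]
\item $[Du](y)$ is a single point;
\item $u$ is differentiable at $y$;
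\item some blowup $W=(U,V)$ at $y$ has $U$ linear.
\end{enumerate}
If $[Du](y)=\{p\}$, then $\|Du-p\|_{L^\infty(B_r(y))}\to0$ as $r\to0$, so $u$ is
differentiable at $y$ with $Du(y)=p$. Clearly (ii) implies (iii). If
$U(x)=p\cdot x$, then $DW=A_p$ a.e., so $W$ is linear and $0$ is good for $W$.
For any $q\in[Du](y)$, Corollary~\ref{c:stab} with $z_j=z=0$ and $q_j=q$ then
gives $q=p$. Thus (iii) implies (i).

Consequently $\mathcal S_u=\{\osc>0\}$, and $[Du](y)=\{Du(y)\}$ for
$y\notin\mathcal S_u$. Since $[Du]$ is bounded and has closed graph, $Du$ is
continuous on $B_1\setminus\mathcal S_u$.

\medskip\noindent
\fbox{Step 2: \emph{countability}.}
Let $y_j\to y\in B_1$ with $r_j\doteq|y_j-y|>0$. Along a subsequence,
$z_j\doteq(y_j-y)/r_j$ converges to some $z\in\mathbb S^1$ and $w_{y,r_j}$
converges to a blowup $W=(U,V)$. By Theorem~\ref{t:hom}, $z$ is good for $W$.
By Corollary~\ref{c:stab}, the sets $[Du](y_j)=[Du_{y,r_j}](z_j)$ shrink to
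$DU(z)$, so $\osc(y_j)\to0$ along this subsequence. It follows that
\begin{equation}\label{e:finite}
\{\osc\ge\eps\}\text{ has no accumulation point in }B_1,
\text{ for every }\eps>0 .
\end{equation}
Hence $\mathcal S_u=\bigcup_{k\geq1}\{\osc\ge1/k\}$ is at most countable.
\qed

\section{Singularities and the degeneracy set}\label{s:deg}

We keep the notation of \S\ref{s:proof}. Theorem~\ref{t:2} will follow from a
description of singular points which requires no assumption on $\mathcal D$.

\begin{thm}\label{t:loop}
If $y\in\mathcal S_u$, then $[Du](y)$ contains a compact connected set $\gamma$
such that:
\begin{enumerate}[(i)]
\item $\gamma\subset\mathcal D$;
\item $\R^2\setminus\gamma$ has a bounded component;
\item $\gamma$ is not contained in the boundary of any convex set.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W=(U,V)=\lim_jw_{y,r_j}$ be a blowup at $y$. Using Theorem~\ref{t:hom},
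define
\[
\gamma\doteq DU(\mathbb S^1)=P_W(\partial B_1,0).
\]
This set is compact and connected, and it has measure zero by
Lemma~\ref{l:null}. It is not a point, since $U$ is not linear by Step~1 of
\S\ref{s:proof}. For $z\in\mathbb S^1$, any choice of $q_j\in[Du](y+r_jz)$
converges to $DU(z)$ by Corollary~\ref{c:stab}. As $[Du]$ has closed graph,
$\gamma\subset[Du](y)$.

\medskip\noindent
\fbox{Step 1: \emph{proof of} (i).}
Let $p(\theta)\doteq DU(e_\theta)$ and $q(\theta)\doteq G(p(\theta))$. Fix
$\theta$ and set
\[
m(h)\doteq\max_{|\tau-\theta|\le h}|p(\tau)-p(\theta)|,\qquad
n(h)\doteq\max_{|\tau-\theta|\le h}|q(\tau)-q(\theta)|,\qquad
M_\tau\doteq A_{p(\tau)}-A_{p(\theta)} .
\]
By Euler's relation, $M_\tau e_\tau=W(e_\tau)-A_{p(\theta)}e_\tau$. This
function of $\tau$ vanishes at $\theta$ and has derivative
$M_\tau e_\tau^\perp$. For $|\tau-\theta|\le h$, the two components of
$M_\tau e_\tau^\perp$ are bounded by $m(h)$ and $n(h)$, so those of
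$M_\tau e_\tau$ are bounded by $h\,m(h)$ and $h\,n(h)$. Computing
$\det M_\tau$ from these two vectors, we obtain
\[
(q(\tau)-q(\theta))\cdot(p(\tau)-p(\theta))=\det M_\tau\le2h\,m(h)\,n(h).
\]
If $p(\theta)\notin\mathcal D_-$, then \eqref{e:D} gives $\lambda>0$ such that
$\lambda m(h)^2\le2h\,m(h)\,n(h)$ for small $h$. Since $n(h)\to0$, we get
$m(h)=o(h)$, that is, $p'(\theta)=0$. In the same way,
$p(\theta)\notin\mathcal D_+$ implies $q'(\theta)=0$. The sets $\mathcal D_\pm$
are closed and $G$ is injective, so $p$ is constant near every $\theta$ with
$p(\theta)\notin\mathcal D$. If there were $p_0\in\gamma\setminus\mathcal D$,
the set $\{p=p_0\}$ would be nonempty, open and closed, and $\gamma$ would be a
point.

\medskip\noindent
\fbox{Step 2: \emph{proof of} (ii).}
For $p\notin\gamma$ let $d(p)\doteq\deg(W-A_p,B_1)$. This function is locally
constant by (D1), and it equals $1$ outside $\conv\gamma$ by Lemma~\ref{l:one}.
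It therefore suffices to find $p\notin\gamma$ with $d(p)\ge2$: the component of
$\R^2\setminus\gamma$ containing $p$ is then an open subset of $\conv\gamma$.

Choose $a,b\in\mathbb S^1$ with $DU(a)\ne DU(b)$, and let $p_0\doteq P_W(a,b)$.
Exchanging $a$ and $b$ if necessary, we have $p_0\ne DU(a)$. Put
\[
F_p(x)\doteq W(x)-W(b)-A_p(x-b).
\]
By \eqref{e:simple}, $a$ is a simple zero of $F_{p_0}$, so
$\deg(F_{p_0},\Delta)=1$ for a disc $\Delta$ with $b\notin\overline\Delta$. As
$\gamma$ has measure zero, there is $p\notin\gamma$ with $\deg(F_p,\Delta)=1$.
Moreover $b$ is a simple zero of $F_p$, because $DU(b)\in\gamma$. Now $F_p$
differs by a constant from the one-homogeneous map $W-A_p$, which vanishes only
at the origin. For large $R$, (D1)--(D3) thus give
\[
d(p)=\deg(W-A_p,B_R)=\deg(F_p,B_R)\ge2 .
\]

\medskip\noindent
\fbox{Step 3: \emph{proof of} (iii).}
Suppose that $\gamma\subset\partial C$ for a convex set $C$, which we may take
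closed. The point $p$ of Step~2 is interior to $\conv\gamma$, hence to $C$. Let
$g(x)\doteq U(x)-p\cdot x$ be the first component of $W-A_p$. Since
$d(p)\ge2$, there are four points in cyclic order on $\mathbb S^1$ at which $g$
is alternately positive and negative. So $\{g>0\}\cap\mathbb S^1$ has at least
two components, and one of them has length less than $\pi$. It spans an open
sector $S$ with $g>0$ in $S$ and $g=0$ on $\partial S$.

The vectors $\xi$ such that $\xi\cdot x>0$ on $\overline S\setminus\{0\}$ form a
nonempty open convex cone. For such $\xi$, let
\[
\lambda(\xi)\doteq\max_{x\in\overline S\setminus\{0\}}
\frac{g(x)}{\xi\cdot x}>0 .
\]
Any maximum point $x$ lies in $S$ and is a local maximum of
$z\mapsto g(z)-\lambda(\xi)\,\xi\cdot z$. Hence
\begin{equation}\label{e:touch}
Dg(x)=\lambda(\xi)\xi,\qquad\text{and therefore}\qquad
p+\lambda(\xi)\xi\in\gamma\subset\partial C .
\end{equation}
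Take linearly independent $\xi_1,\xi_2$ in the cone, scaled so that
$\lambda(\xi_1)=\lambda(\xi_2)=1$, and let $\xi$ be their midpoint. Then
$\lambda(\xi)\le1$ and $p+\xi\in C$. If $\lambda(\xi)<1$, then
$p+\lambda(\xi)\xi$ is interior to $C$, contrary to \eqref{e:touch}. So
$\lambda(\xi)=1$, and $g(x)=\xi\cdot x$ for some $x\in S$. Since
$g(x)\le\xi_i\cdot x$ for $i=1,2$, equality holds for both. Thus $x$ is a
maximum point for both $\xi_1$ and $\xi_2$, and \eqref{e:touch} yields
$\xi_1=Dg(x)=\xi_2$, a contradiction.
\end{proof}

Since $[Du](y)\subset B_L$, Theorem~\ref{t:loop} also holds for the degeneracy
set of the original field, to which we now return. Two classical facts from
topology complete the argument. First, an arc does not separate the plane
\cite[Theorem~63.2]{Munkres}. Second, by a theorem of Sierpi\'nski, a compact
connected metric space covered by countably many disjoint closed sets is
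contained in one of them \cite[Theorem~6.1.27]{Engelking}.

\begin{proof}[Proof of Theorem~\ref{t:2}]
For $y\in\mathcal S_u$, let $\gamma_y$ be given by Theorem~\ref{t:loop}, and let
$\Gamma_y$ be the graph of $G$ over $\gamma_y$. These two sets are
homeomorphic, and by (ii) they are neither points nor arcs. A compact connected
subset of a curve is a point, an arc, or the whole curve. Therefore
\begin{equation}\label{e:whole}
\text{if a curve contains $\Gamma_y$, then it equals $\Gamma_y$ and is
homeomorphic to a circle.}
\end{equation}
Note also that $\osc(y)\ge\diam\gamma_y>0$. So if only finitely many different
sets $\gamma_y$ occur, then $\mathcal S_u$ is locally finite by
\eqref{e:finite}.

In case (a), the connected set $\Gamma_y$ lies in one of the given curves by
(i), and it equals that curve by \eqref{e:whole}. Hence only finitely many
$\gamma_y$ occur.

In case (b), (i) and Sierpi\'nski's theorem place $\gamma_y$ in the boundary of
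a single convex set. This contradicts (iii), so $\mathcal S_u=\emptyset$.

In case (c), $\gamma_y$ lies in a component of $\mathcal D$. By
\eqref{e:whole}, it equals that component and is homeomorphic to a circle.
Together with (iii), this shows that $\gamma_y$ is an exceptional component,
and both assertions follow.
\end{proof}

\end{document}
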